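\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Ex}[Lem]{Examples}
\newenvironment{pf}{\noindent{\bf Proof}: }{\hfill$\Box$\par\medskip}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\s{\sigma}
\def\G{\Gamma}
\def\g{\gamma}
\def\e{\varepsilon}

\begin{document}
\title{Integral classification of the quadratic forms\\ of surfaces with global spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational curves of a minimal compact complex surface with a global spherical shell span a lattice, whose discriminant was computed by Dloussky. We compute its discriminant group and its discriminant form, and we classify all these lattices up to isometry. The lattice determines the weighted dual graph, apart from six explicit families of exceptions, each with at most four singular sequences. Only one family remains when the canonical class is taken into account.
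\end{abstract}
\tableofcontents

\section{Introduction}
A minimal compact complex surface $S$ with a global spherical shell (GSS) and $b_2(S)=n>0$ carries $n$ rational curves. Their intersection matrix $-M(\s)$ is encoded by a cyclic sequence $\s$, made of singular sequences $s_k$ and regular sequences $r_m$ \cite{D1}. If $\s\neq r_n$, the form $M(\s)$ is positive definite and the curves contract to one or two normal singular points. The main theorem of Dloussky's article \cite{D3} gives the discriminant: $\det M(\s)=d^2$, where $d$ is an explicit polynomial $P_{A(\s)}$ in the lengths of the singular sequences. When the dual graph has branches, $d+1$ is the product of their determinants, and is also the exponent $k(S)$ of the contracting germ (Favre \cite{F}). Later work has dealt with the canonical class. Oeljeklaus and Toma \cite{OT} obtained the index of $S$ from the germ. Fujiki and Pontecorvo \cite{FP,P} expressed $d$, the index and the anticanonical multiplicities by means of continuants.

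The discriminant is only the first invariant of an integral quadratic form, and it does not see the lengths of the regular sequences. In this article we first determine the discriminant group with its bilinear form, that is, the torsion of the homology of the link with its linking form (Theorem \ref{disc}). When there are branches this group is $\Z/g\oplus\Z/(d^2/g)$, where $g$ is an explicit divisor of $d$ which does depend on these lengths. We then decide when $M(\s)$ and $M(\s')$ are equivalent over $\Z$, with no restriction on $\s$ or $\s'$ (Theorem \ref{main}). This happens exactly when the dual graphs are isomorphic, or when the sequences are related by exchanges from a list of six. In particular, as soon as $\s$ contains five singular sequences, the abstract quadratic form determines the topological type of the singularities. The number five is optimal.

Results of this kind are known for other lattices: for chains, by Gerstein \cite{Ge} and Greene \cite{G1}, and for the cut and flow lattices of a graph, by the discrete Torelli theorem \cite{CV,SW,G2}. We borrow from these works the plan of recovering a distinguished basis from an intrinsic set of short vectors. They apply to a basis in which the weight of every vertex is at least its valency. This fails here whenever a regular sequence has length at least two, since a $(-2)$-curve then meets three other curves. We use instead the positivity of the Riemann--Roch function, a classical tool for rational and elliptic singularities \cite{A,La}.

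A proof that every minimal surface of class VII with $b_2>0$ contains a GSS has been announced in \cite{O}. We do not use it.

\section{Preliminaries}
\subsection{Lattices}
Lattices are integral and positive definite. The {\bf norm} of $x$ is $x^2=x\cdot x$. The {\bf discriminant form} of $L$ is the group $L^\vee/L$ with its non-degenerate bilinear form with values in $\Q/\Z$. For a non-singular symmetric integral matrix $\Theta$, definite or not, it is the cokernel of $\Theta$ with the form given by $\Theta^{-1}$.

\begin{Lem}\label{congr}
Let $T$ be a non-singular integral $r\times r$ matrix, and let $\Phi:\Z^n\to\Z^r$ induce a surjection $\Z^n\to\Z^r/T\Z^r$ with kernel $L$. Then $L$, with the standard scalar product, has the same discriminant form as
$$\Theta=\begin{pmatrix}-\Phi\Phi^\top&T\\ T^\top&0\end{pmatrix}.$$
\end{Lem}
\begin{pf}
By definition $L$ is the dual of $\Z^n+\Phi^\top T^{-\top}\Z^r$, so this module is $L^\vee$. For $y\in\Z^r$ choose $\tilde y\in\Z^n$ with $\Phi\tilde y\equiv y$ modulo $T\Z^r$. Then $(y,z)\mapsto\tilde y+\Phi^\top T^{-\top}z$ is a well defined surjection $\Z^{2r}\to L^\vee/L$. The pull-back of the discriminant form has matrix
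$$\begin{pmatrix}0&T^{-\top}\\ T^{-1}&T^{-1}\Phi\Phi^\top T^{-\top}\end{pmatrix}=\Theta^{-1}.$$
By non-degeneracy, the kernel of the surjection is the radical of this form modulo $\Z$, namely $\Theta\Z^{2r}$.
\end{pf}

A vector or a lattice is {\bf indecomposable} if it is not an orthogonal sum of two non-zero ones. By Eichler's theorem \cite[Ch.~II, \S6]{MH}, a lattice is in a unique way an orthogonal sum of indecomposable sublattices.

Suppose now that $L$ has no vector of norm $1$. The {\bf roots} are the vectors of norm $2$. We denote by $R$ the sublattice they span, by $W$ their Weyl group, by $\nu$ the corank of $R$, and by $\bar x$ the orthogonal projection of $x$ to $(R\otimes\Q)^\perp$.

\begin{Def}
A vector $x$ of norm at least $3$ is {\bf essential} if it does not belong to the subgroup generated by the vectors of smaller norm. The pair of cosets $\pm x+R$ is then an {\bf essential class}, of norm $x^2$. The class {\bf touches} an irreducible component $R'$ of $R$ if the projection of $x$ to $R'\otimes\Q$ is not in $R'$. It is {\bf free} if it touches no component. Two distinct classes are {\bf linked} if $\bar x\cdot\bar y\ne0$.
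\end{Def}
These notions are invariant under isometries. An essential vector is a shortest vector of its coset modulo $R$. The essential vectors of an orthogonal sum are those of the summands.

All systems of simple roots are conjugate under $W$. Fix one, and call $x$ {\bf antidominant} if $x\cdot\alpha\le0$ for every simple root $\alpha$. If $w_0$ is the longest element of $W$, the isometry
$$x\mapsto x^*=-w_0x$$
permutes the simple roots of each component, and $x^*\equiv-x$ modulo $R$. We need the following standard facts only in type $A$.

\begin{Lem}\label{weyl}
Suppose that the components of $R$ are of type $A$.
\begin{description}
\item{i)} The shortest vectors of a coset of $R$ form one orbit of $W$, and exactly one of them is antidominant.
\item{ii)} $\bar x\cdot\bar y$ is the mean value of $x\cdot wy$ over $w\in W$.
\item{iii)} If $x,y$ are antidominant, then $x\cdot wy\le x\cdot y$ for all $w\in W$. If moreover some component of $R$ is orthogonal to neither of them, then $\bar x\cdot\bar y<x\cdot y$.
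\end{description}
\end{Lem}
\begin{pf}
The projection of a vector of $L$ to a component $A_{h-1}$ is an $h$-tuple with sum zero and integral differences, and $W$ permutes its entries. It is shortest in its coset if and only if the entries differ by at most $1$. It is antidominant if and only if they are non-decreasing. This gives i), and iii) follows from ii) and the rearrangement inequality. For ii), the mean value of $wy$ is $\bar y$.
\end{pf}

Divide the coordinates of $\Z^n$ into blocks of sizes $h_1,\dots,h_p$, and let $\pi:\Z^n\to\Z^p$ take the sum of the coordinates in each block. We call $\pi^{-1}(\Lambda)$ the {\bf block lattice} with these sizes and with generators a basis of the finite index subgroup $\Lambda\subset\Z^p$. Its index in $\Z^n$ is the absolute value of the determinant of the generators. Permuting the blocks, or changing their signs, gives an isometric lattice. If $R=\ker\pi$, the components of $R$ are the $A_{h_j-1}$ with $h_j\ge2$. In that case, for $\pi(x)=(y_j)$ and $\pi(x')=(y'_j)$,
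\begin{equation}\label{blocks}
\bar x\cdot\bar x'=\sum_j\frac{y_jy'_j}{h_j},\qquad\quad x\ \hbox{touches the block } j\iff h_j\nmid y_j .
\end{equation}

\subsection{Surfaces with global spherical shells}\label{gss}
The facts in this subsection come from \cite{D1}, in particular Theorem 2.39, and are recalled in \cite[\S2]{D3}. Put $s_k=(k+2,2,\dots,2)$, of length $k$, and $r_m=(2,\dots,2)$, of length $m$. The symbols $s_0$ and $r_0$ stand for the empty sequence. We leave aside $\s=r_n$, which gives the only degenerate form of order $n$. The other sequences attached to surfaces with GSS are the
$$\s=s_{k_1}r_{m_1}\cdots s_{k_N}r_{m_N}=(a_i)_{i\in\Z/n\Z},\qquad N\ge1,\quad k_j\ge1,\quad m_j\ge0,$$
always taken up to circular permutation. The {\bf dual graph} has vertices $D_i$ of weight $a_i$, and for each $i$ an edge from $D_i$ to $D_{i+a_i-1}$. The matrix $M(\s)$ is the diagonal matrix of the weights minus the adjacency matrix, a loop being counted twice. It is positive definite. We write $L(\s)$ for the lattice $\bigoplus\Z D_i$ with this form. Thus {\it our products are the opposites of the intersection numbers}.

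As in \cite{FP}, a curve is {\bf white} if its weight is $2$ and {\bf black} otherwise. The black curves are $u_1,\dots,u_N$, where $u_j$ is the first curve of $s_{k_j}$.
\begin{itemize}
\item If all $m_j$ vanish, the graph is one cycle when $N$ is odd. It consists of two cycles, each with $N/2$ black curves, when $N$ is even.
\item Otherwise $\s$ is {\bf intermediate}. It is then a concatenation of {\bf simple sequences} $s_{k_1}\cdots s_{k_p}r_m$ with $m\ge1$, and the graph is a cycle with one branch for each simple sequence. The black curves of $s_{k_1},s_{k_3},\dots$ lie on the cycle. Read from its tip, the branch has weights $(2^{k_1-1},k_2+2,2^{k_3-1},\dots)$, ending with $k_p+2$ if $p$ is even and with $2^{k_p}$ if $p$ is odd; exponents denote repetitions. Hence the branch determines $k_1,\dots,k_p$. It is attached to the first curve of the next simple sequence if $m=1$, and to a white curve if $m\ge2$.
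\end{itemize}
We denote by $t=t(\s)$ the number of black curves on a cycle of the graph.

\subsection{The curves in an orthonormal basis}
The following expression of the classes of the curves in $H_2(S,\Z)\simeq\Z^n$ is classical \cite{N,D2}.

\begin{Lem}\label{model}
Let $(e_i)_{i\in\Z/n\Z}$ be the standard basis of $\Z^n$. Then $D_i\mapsto e_i-e_{i+1}-\dots-e_{i+a_i-1}$ is an isometric embedding of $L(\s)$ in $\Z^n$.
\end{Lem}
\begin{pf}
Define $\tilde D_i$ by the same formula with indices in $\Z$. Then $\tilde D_i^2=a_i$. Let $i<j$. The product $\tilde D_i\cdot\tilde D_j$ is $0$ if $j>i+a_i-1$, and $-1$ if $j=i+a_i-1$. If $j<i+a_i-1$, then $a_j=2$ or $j+1=i+a_i-1$. So the common indices are $j$ and $j+1$, and the product is $-1+1=0$. Thus the $\tilde D_i$ realize the infinite cyclic covering of the dual graph. After reduction of the indices modulo $n$, the product becomes $\sum_p\tilde D_i\cdot\tilde D_{j+pn}$, which is the entry of $M(\s)$.
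\end{pf}

Put $h_j=k_j+m_j$, and let the block $I_j$ consist of the $h_j$ indices which follow the index of $u_j$. The white curves are the $e_i-e_{i+1}$ with $i,i+1$ consecutive in a block, so they span $\ker\pi$. Denote by $(f_j)_{j\in\Z/N\Z}$ the standard basis of $\Z^N$. Then $L(\s)$ is the block lattice with sizes $h_j$ and generators
\begin{equation}\label{gen}
\pi(u_j)=\left\{\begin{array}{ll}f_{j-1}-k_jf_j-f_{j+1}&\hbox{if } m_j=0,\\[2pt] f_{j-1}-(k_j+1)f_j&\hbox{if } m_j>0.\end{array}\right.
\end{equation}
Let $\G$ be the sum of the curves of a cycle, and $J$ the set of $j$ such that $u_j$ lies on it. The first and last terms of the $D_i$ cancel around the cycle. Hence
\begin{equation}\label{cyc}
\G=-\sum_{j\in J}(\hbox{sum of the first $k_j$ basis vectors of } I_j),\qquad \g:=\G^2=\sum_{j\in J}k_j .
\end{equation}

\section{The quadratic forms of the singularities}
\subsection{The discriminant form}
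Consider the descending recursion, for $j=N,\dots,1$,
\begin{equation}\label{rec}
\mu_{j-1}=k_j\mu_j+\mu_{j+1}\quad\hbox{if } m_j=0,\qquad\quad \mu_{j-1}=(k_j+1)\mu_j\quad\hbox{if } m_j>0 .
\end{equation}

\begin{Th}\label{disc}
1) Let $\s$ be intermediate, numbered so that $m_N>0$. Define integers $\mu_j$ by (\ref{rec}) and $\mu_N=1$, and set
$$d=\mu_0-1,\qquad q=\sum_{j=1}^N(k_j+m_j)\mu_j^2,\qquad g=\gcd(d,q).$$
Then $\Z^n/L(\s)$ is cyclic of order $d$, the discriminant form of $L(\s)$ is that of $\begin{pmatrix}-q&d\\ d&0\end{pmatrix}$, and
$$L(\s)^\vee/L(\s)\simeq\Z/g\oplus\Z/(d^2/g).$$
2) Suppose that all $m_j$ vanish. Define columns $\mu_j\in\Z^2$ by (\ref{rec}), where $(\mu_N\ \mu_{N+1})$ is the identity matrix $I$. Set $T=(\mu_0\ \mu_1)-I$, $V=\sum_{j=1}^Nk_j\mu_j\mu_j^\top$ and $d=|\det T|$. Then $\Z^n/L(\s)\simeq\Z^2/T\Z^2$, and the discriminant form of $L(\s)$ is that of $\begin{pmatrix}-V&T\\ T^\top&0\end{pmatrix}$. The group is $(\Z/d)^2$ if $N$ is odd, and $(\Z^2/T\Z^2)^2$ if $N$ is even.
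\end{Th}
\begin{pf}
The group $\Z^n/L(\s)$ has generators $f_0,\dots,f_{N+1}$, subject to the $N$ relations (\ref{gen}) and to $f_0=f_N$, $f_1=f_{N+1}$. The relations (\ref{gen}) eliminate $f_{N-1},\dots,f_0$ in turn, according to (\ref{rec}). In case 1) they do not involve $f_{N+1}$, and there remains one generator $f_N$ with the relation $df_N=0$. In case 2) there remain $f_N,f_{N+1}$, with the columns of $T$ as relations. We apply Lemma \ref{congr} with $\Phi(e_i)=\mu_j$ for $i\in I_j$, $1\le j\le N$. This gives both discriminant forms, and the group in case 1).

In case 2), the cokernel of the matrix is unchanged if we add to $V$ a term $TP+QT^\top$ with $P,Q$ integral. Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $k_j\mu_j=\mu_{j-1}-\mu_{j+1}$ and $\mu_j\mu_{j+1}^\top-\mu_{j+1}\mu_j^\top=(-1)^{N-j}\Omega$, we have
$$V=\mu_0\mu_1^\top-\mu_N\mu_{N+1}^\top+\sum_{j=1}^N(-1)^{N-j}\Omega .$$
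With $F=\mu_N\mu_{N+1}^\top$, the first two terms add up to $TF(T+I)^\top+FT^\top$. So we may replace $V$ by $0$ if $N$ is even, and by $\Omega$ if $N$ is odd. In the first case the cokernel is the sum of those of $T$ and $T^\top$. In the second it is that of $T^\top\Omega^{-1}T=\pm d\,\Omega$.
\end{pf}

Taking orders gives $\det M(\s)=d^2$. Thus $d$ is the value of the polynomial $P_{A(\s)}$ of \cite{D3}, and (\ref{rec}) computes it by continuants as in \cite{FP}. The groups in 2) belong to cusps, and can also be obtained from the description of their links as torus bundles \cite{Ne}. In general, the discriminant form is, up to sign, the linking form on the torsion of $H_1$ of the link \cite{LW}. Hence:

\begin{Cor}
The link of the singularity of an intermediate surface has first homology group $\Z\oplus\Z/g\oplus\Z/(d^2/g)$. If the length of one regular sequence varies and the rest of $\s$ is fixed, then $d$ is constant and $g$ runs through all the divisors of $d$.
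\end{Cor}
\begin{pf}
The free summand comes from the cycle. Increasing $m_N$ by $1$ does not change the $\mu_j$ and increases $q$ by $1$.
\end{pf}

\subsection{Main results}
\begin{Def}
An {\bf exchange} replaces a whole sequence which is one side of one of the following relations by the other side. Here $a,b,l,m\ge1$.
$$\begin{array}{lrcl}
{\rm(E1)}\quad&s_1s_a&\sim&s_1s_{a-1}r_1\\[2pt]
{\rm(E2)}&s_1r_ms_1r_l&\sim&s_3r_{m+l-1}\\[2pt]
{\rm(E3)}&s_2r_ms_1r_l&\sim&s_1s_1r_ls_1r_m\\[2pt]
{\rm(E4)}&s_ar_ms_1s_{b-1}r_{l+1}&\sim&s_br_ls_1s_{a-1}r_{m+1}\\[2pt]
{\rm(E5)}&s_2s_{b-1}r_1s_1r_l&\sim&s_bs_1r_ls_1r_1\\[2pt]
{\rm(E6)}&s_as_1s_1s_{b-1}r_1&\sim&s_bs_1s_1s_{a-1}r_1
\end{array}$$
\end{Def}

\begin{Th}[Main theorem]\label{main}
The quadratic forms $M(\s)$ and $M(\s')$ are equivalent over $\Z$ if and only if the weighted dual graphs of $\s$ and $\s'$ are isomorphic, or $\s'$ is obtained from $\s$ by a succession of exchanges.
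\end{Th}

No exchange involves more than four singular sequences. Therefore:

\begin{Cor}\label{five}
Let $S,S'$ be minimal surfaces with GSS, and suppose that the sequence of $S$ contains at least five singular sequences. If the lattices spanned by their rational curves are isometric, then their weighted dual graphs are isomorphic. In particular the links of their singularities are diffeomorphic as oriented manifolds.
\end{Cor}

The canonical class defines a linear form $\kappa$ on $L(\s)$, with $\kappa(D_i)=a_i-2$.

\begin{Cor}\label{canon}
There is an isometry $L(\s)\to L(\s')$ which preserves $\kappa$ if and only if the dual graphs are isomorphic or $\s,\s'$ are the two sides of {\rm(E1)}. In particular the pair $(L(\s),\kappa)$ distinguishes all connected dual graphs from one another.
\end{Cor}

\begin{Ex}{\rm
1) The sequences $s_2s_1s_1s_2r_1$ and $s_3s_1s_1s_1r_1$ give equivalent forms by (E6). Their cycles have $4$ and $3$ curves. So five cannot be replaced by four in Corollary \ref{five}.

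2) The sequences $s_3r_1s_1r_8$ and $s_3r_8s_1r_1$ have $n=13$, $d=7$, and $q=25$ and $46$. Their discriminant forms are $\langle q/49\rangle$ on $\Z/49$, and are isomorphic because $25\equiv46$ modulo $7$. By the main theorem the lattices are not isometric.

3) Put $\tau_p=s_1s_pr_{p+2}$. Its branch is attached to the middle of a string of $2p+1$ white curves. Hence the different sequences $\tau_1\tau_2\tau_3$ and $\tau_3\tau_2\tau_1$ have the same graph, with opposite orientations of the cycle. This is why the theorem is stated in terms of graphs.}
\end{Ex}

\section{Proof of the main theorem}
{\bf Sketch of proof}: The Riemann--Roch function bounds the norm of a divisor from below in terms of its coefficients on the black curves. It follows that every essential class is the class of a black curve or of a cycle. For most graphs, which we call ordinary, the black curves are all essential, and a discussion of signs recovers the graph. The other graphs fall into finitely many families with $N\le4$. We compare these by means of their essential classes, and the six exchanges appear there.

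\subsection{A lower bound for the norm}
For $x\in L(\s)$ with coordinates $x_i$ in $\Z^n$ we have $\kappa(x)=-\sum x_i$. So the Riemann--Roch function satisfies
$$\chi(x):=\frac{x^2-\kappa(x)}2=\sum_i\frac{x_i(x_i+1)}2\ge0,\qquad \chi(x+y)=\chi(x)+\chi(y)+x\cdot y .$$
We write $x\ge y$ if the divisor $x-y$ is effective. We write $x=x_+-x_-$, where $x_+,x_-$ are effective without common component. Then $x_+\cdot x_-\le0$ and $\kappa(x_\pm)\ge0$. In the formula
\begin{equation}\label{chi}
\chi(x)=\chi(x_+)+\chi(-x_-)+(-x_+\cdot x_-)
\end{equation}
the three terms are non-negative integers, and $\chi(-x_-)=(x_-^2+\kappa(x_-))/2$ is positive if $x_-\ne0$.

\begin{Lem}\label{zero}
If $x\neq0$ and $\chi(x)=0$, then $x\ge\G$ for some cycle $\G$.
\end{Lem}
\begin{pf}
By (\ref{chi}), $x$ is effective. Suppose that its support contains no cycle. Then the support lifts isomorphically to the infinite cyclic covering, and $x$ lifts to an effective combination $\tilde x$ of the $\tilde D_i$ with the same value of $\chi$. If $i$ is the least index such that $\tilde D_i$ occurs, the coordinate of $\tilde x$ on $e_i$ is positive. Hence $\chi(x)\ge1$, a contradiction.
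\end{pf}

\begin{Lem}\label{indec}
If $t\ge2$, there is no vector of norm $1$ and every curve is indecomposable in $L(\s)$. The indecomposable summands of $L(\s)$ are the lattices of the connected components of the graph.
\end{Lem}
\begin{pf}
If $x^2=1$, then $\chi(x)+\chi(-x)=1$, so we may suppose $\chi(x)=0$. Then $1=\kappa(x)\ge\kappa(\G)\ge2$, which is absurd.

Suppose that a curve $D$ is an orthogonal sum $x+y$ of non-zero vectors. There is no loop, so $\chi(D)=1$, and we may suppose $\chi(x)=0$, $\chi(y)=1$. Then $x\ge\G$. If $D$ is not a component of $x$, then $x\cdot y=x\cdot D-x^2<0$, which is false. So $-y=x-D$ is effective, and it contains a black curve since $t\ge2$. Now $2=y^2+\kappa(-y)$ gives $y^2=1$, a contradiction. Thus in any orthogonal decomposition each curve lies in one summand, and adjacent curves lie in the same one.
\end{pf}

From now on $C$ is a connected component of the graph, $L_C$ is its lattice, and $\G,J,\g$ refer to its cycle. For $x\in L_C$, let $c_j$ be the coefficient of $u_j$ in $x$, and put
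$$\|x\|=\sum_j|c_j|k_j=\kappa(x_+)+\kappa(x_-).$$

\begin{Lem}\label{bound}
Every non-zero $x\in L_C$ satisfies one of the following conditions:
$$\hbox{\rm(A)}\quad x^2\ge\|x\|+2;\qquad\qquad\hbox{\rm(B)}\quad x^2=\|x\|,\ \hbox{ and } x\ge\G \hbox{ or } -x\ge\G .$$
In particular $L_C$ contains a vector of norm $1$ if and only if $\g=1$.
\end{Lem}
\begin{pf}
We have $x^2\ge x_+^2+x_-^2=\|x\|+2\chi(x_+)+2\chi(x_-)$. If $x_+$ and $x_-$ are both non-zero, at most one of them contains $\G$, and Lemma \ref{zero} gives (A). Otherwise we may suppose $x$ effective. Then we have (A) if $\chi(x)\ge1$, and (B) if $\chi(x)=0$.
\end{pf}

\subsection{The essential classes}
\begin{Def}
The component $C$ is {\bf ordinary} if $\g\ge k_j+2$ for every $j\in J$. This means that $t\ge3$, or that $t=2$ and $k_j\ge2$ for both $j\in J$. Otherwise $C$ is {\bf special}.
\end{Def}
If $C$ is ordinary, let $B$ be the basis of $L_C$ formed by the curves. If $C$ is special, choose a black curve $u_o$ of the cycle with $k_o$ maximal, and let $B$ be the basis obtained by replacing $u_o$ with $\G$. In this case $\g\le k_o+1$, and the other black curve of the cycle, if there is one, has weight $3$.

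\begin{Prop}\label{ess}
Suppose $\g\ge2$.
\begin{description}
\item{i)} For every $s$, the vectors of $L_C$ of norm at most $s$ generate the same subgroup as the elements of $B$ of norm at most $s$.
\item{ii)} The elements of $B$ of norm at least $3$ are essential. There are no other essential classes than theirs, except possibly the class of $\G$ when $C$ is ordinary.
\end{description}
\end{Prop}
\begin{pf}
Congruences will be modulo the span of the elements of norm $2$ of $B$. Both assertions follow from this claim: {\it if $v\in B$ has norm at least $3$ and occurs in the expression of $x$ in the basis $B$, then $x^2\ge v^2$; if equality holds, then $x\equiv\pm v$, or $C$ is ordinary and $x\equiv\pm\G$.} We apply Lemma \ref{bound}, and suppose $x\ge\G$ in case (B).

a) Let $v=u_j$, where $C$ is ordinary or $j\notin J$. Then $c_j\ne0$, and the claim is clear in case (A). Consider case (B). If $j\in J$, then $x^2\ge\g\ge k_j+2$, and equality forces $x\equiv\G$. If $j\notin J$, then $x^2\ge\g+k_j\ge k_j+2$. Equality forces $\g=2$, so that $\G$ is an element of norm $2$ of $B$, and $x\equiv\G+u_j\equiv u_j$.

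b) Let $C$ be special and $v=\G$. Then $c_o\ne0$. In case (A), $x^2\ge k_o+2>\g$. In case (B), $x^2\ge\g$, and equality forces $x\equiv\G$.

c) Let $C$ be special, $J=\{o,j\}$ and $v=u_j$. Then $v^2=3$ and $c_j\ne c_o$. In case (A), $x^2\ge3$. Equality forces $x\equiv\pm u_j$, or else $k_o=1$ and $x\equiv\pm u_o\equiv\mp u_j$. In case (B), one of $c_o,c_j$ is at least $2$, so $x^2\ge\g+1\ge3$. Equality forces $\g=2$, and $x\equiv\G+u_j\equiv u_j$ or $x\equiv\G+u_o\equiv-u_j$.
\end{pf}

\subsection{Ordinary components}
Let $C$ be ordinary. By Proposition \ref{ess}, the white curves form a system of simple roots of $L_C$, of type $A$, and $\nu$ is the number of black curves. The black curves and $\G$ are antidominant. By Lemma \ref{weyl}, two distinct black curves $v,v'$ satisfy
\begin{equation}\label{link}
\bar v\cdot\bar v'\le0,\ \hbox{ strictly if they are adjacent or joined by a path of white curves.}
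\end{equation}

\begin{Prop}\label{rigid}
Two ordinary components $C,C'$ with isometric lattices are isomorphic as weighted graphs.
\end{Prop}
\begin{pf}
Identify the two lattices. After applying an element of $W$, we may suppose that $C$ and $C'$ have the same white curves. By Proposition \ref{ess} and Lemma \ref{weyl} i), each black curve of $C'$ is equal to $v$ or to $v^*$, where $v$ is a black curve of $C$ or $v=\G$. We then say that $v$ {\it occurs}, and we put $\e_v=1$ or $\e_v=-1$ respectively. Lemma \ref{weyl} iii), applied to $C'$, shows that if $v\ne v'$ occur, then
\begin{equation}\label{signs}
\e_v\e_{v'}\;v\cdot wv'\le0\qquad\hbox{for all } w\in W .
\end{equation}
In particular $\e_v=\e_{v'}$ if $\bar v\cdot\bar v'<0$. By (\ref{link}), $\e$ is constant on any connected subgraph of $C$ whose black curves all occur. If $\G$ does not occur, all the black curves do. Then $C'=C$ or $C'=C^*$, and we are done.

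Suppose that $\G$ occurs. Then exactly one black curve $u$ of $C$ does not. It lies on the cycle, since the black curves of $C'$ form a basis modulo $R$. By Proposition \ref{ess} i), the two bases have the same norms, so $u^2=\g$. Hence the other black curves of the cycle are either one curve of weight $4$ or two curves of weight $3$. Replacing $C'$ by $C'^*$ if necessary, we may suppose that $u':=\G$ is a curve of $C'$. The situation is symmetric: $u'$ is the only black curve of $C'$ whose class is not that of a curve of $C$, and it lies on the cycle of $C'$.

Write $C\setminus\{u\}=C_0\sqcup C_1$. Here $C_0$ is the branch attached to $u$, or is empty if there is none, and $C_1$ is connected and contains the rest of the cycle. A black curve $v\neq u$ of the cycle has $\G\cdot v>0$, so $\e_v=-1$ by (\ref{signs}). Thus $\e=-1$ on $C_1$. If a branch contains black curves, let $v$ be the one nearest to the cycle. By (\ref{link}), $\bar\G\cdot\bar v=\sum_{j\in J}\bar u_j\cdot\bar v<0$, so $\e_v=1$, and this branch must be $C_0$. Therefore the black curves of $C_1$ all lie on the cycle, and
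$$C'=\{u'\}\cup C_0\cup C_1^* .$$
The set $C_1^*$ lies in the span of $C_1$, so it is orthogonal to $C_0$. Moreover $u'\cdot x=u\cdot x$ for $x\in C_0$. So $C_0$ is also the branch of $C'$ attached to $u'$, and there is no such branch if $C_0$ is empty. By symmetry, the black curves of $C_1^*$ all lie on the cycle of $C'$. In particular $t'=t$.

{\bf First case}: one of the graphs, say $C$, has no branch. Then $u'=\G$ is orthogonal to all the white curves, and all the black curves of $C'$ lie on its cycle. If $C'$ had branches, its simple sequences would all be of the form $s_kr_m$, and every black curve would meet the white curve preceding it. So $C'$ is a cycle. Both graphs are then obtained by joining a vertex of weight $\g$ to the two ends of the chain $C_1\simeq C_1^*$.

{\bf Second case}: both graphs have branches. Number $\s$ so that $u=u_1$. All the branches except possibly $C_0$ are white, so by \ref{gss}
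$$\s=s_{k_1}r_{m_1}\cdots s_{k_i}r_{m_i}\,\tau,\qquad i\ge0,\quad m_1,\dots,m_i\ge1 .$$
Here $\tau$ is empty if $C_0$ is, and otherwise is the simple sequence ending with $r_1$ whose branch is $C_0$. The sequence $\s'$ has the same form, with the same $\tau$, and the same $i$ because $N'=N$. It also has the same $k_1,\dots,k_i$, since $k_1=\g-2$ and the others are equal to $2$ if $t=2$ and to $1$ if $t=3$.

Let $2\le j\le i$. The vector $u_j$ has one coordinate $1$ in $I_{j-1}$, has $k_j+1$ coordinates $-1$ in $I_j$, and vanishes elsewhere. If $h_j\ge2k_j+1$, then (\ref{cyc}) shows that $\G\cdot wu_j=-1$ for some $w\in W$. This contradicts (\ref{signs}), so $m_j\le k_j$. If $k_j=1$, we get $m_j=1$. If $k_j=2$, then $j=i=t=2$ and $\tau$ is empty; no branch is attached to $u_1$, so $m_2\ne1$ and $m_2=2$. The same holds for $\s'$. Finally, if $i\ge1$, the rank determines $m_1$. Hence $\s=\s'$.
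\end{pf}

\subsection{The special sequences}
Cut an intermediate sequence before each black curve of its cycle. We obtain $t$ words, each of the form $s_kr_m$, $s_ks_{k'}r_m$ or $s_ks_{k'}$. Suppose that the graph is connected and special with $t=2$. One word begins with $s_1$. The other, which we place first, begins with $s_{k_o}$. At least one of them contains a regular sequence. This leaves eight families with $k_o\ge2$ and five with $k_o=1$.

If $k_o\ge2$, then $R=\ker\pi$, and the essential classes are given by (\ref{gen}), (\ref{cyc}) and Proposition \ref{ess}. If $k_o=1$ and $J=\{1,j\}$, then $\G$ is a root. We change the signs of the coordinates in $I_1$ and merge this block into $I_j$. In other words, we substitute $f_1=-f_j$ and add the two sizes. We obtain again a block lattice with $R=\ker\pi$.

The result is the following list, in which $a,b,c\ge2$ and $l,m\ge1$. From now on $h_1,\dots,h_\nu$ denote the sizes after merging. The generators $X,Y,Z,U$ represent all the essential classes. Their norms are $a+1$, $b+1$, $c+1$ and $3$.
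{\small
$$\begin{array}{r|l|l|l|l|l}
&\s&(h_j)&X&Y&U\\ \hline
1&s_1r_ms_1r_l&(m+l+2)&&&(3)\\ \hline
2&s_ar_ms_1r_l&(a+m,\,l+1)&(a,1)&&(1,-2)\\
3&s_1s_{a-1}r_ms_1r_l&(a+m-1,\,l+2)&(a,1)&&(1,-2)\\
4&s_1s_{a-1}s_1r_m&(a-1,\,m+2)&(a-1,2)&&(1,-2)\\ \hline
5&s_as_{b-1}r_ms_1r_l&(a,\,b+m-1,\,l+1)&(a,0,1)&(1,-b,0)&(0,1,-2)\\
6&s_as_{b-1}s_1r_m&(a,\,b-1,\,m+1)&(a,0,1)&(1,1-b,-1)&(0,1,-2)\\
7&s_ar_ms_1s_{b-1}r_l&(a+m,\,1,\,b+l-1)&(a,1,0)&(0,1,-b)&(1,-1,-1)\\
8&s_ar_ms_1s_{b-1}&(a+m,\,1,\,b-1)&(a,1,0)&(-1,1,1-b)&(1,-1,-1)\\
9&s_1s_{a-1}r_ms_1s_{b-1}r_l&(a+m-1,\,2,\,b+l-1)&(a,1,0)&(0,1,-b)&(1,-1,-1)\\
10&s_1s_{a-1}s_1s_{b-1}r_m&(a-1,\,2,\,b+m-1)&(a-1,2,0)&(0,1,-b)&(1,-1,-1)
\end{array}$$}%
In the last three rows, $X=(a,0,1,0)$ and $U=(0,1,-1,-1)$.
{\small
$$\begin{array}{r|l|l|l|l}
&\s&(h_j)&Y&Z\\ \hline
11&s_as_{b-1}r_ms_1s_{c-1}r_l&(a,\,b+m-1,\,1,\,c+l-1)&(1,-b,0,0)&(0,0,1,-c)\\
12&s_as_{b-1}s_1s_{c-1}r_m&(a,\,b-1,\,1,\,c+m-1)&(1,1-b,-1,0)&(0,0,1,-c)\\
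13&s_as_{b-1}r_ms_1s_{c-1}&(a,\,b+m-1,\,1,\,c-1)&(1,-b,0,0)&(-1,0,1,1-c)
\end{array}$$}%
We shall use the index $d$ and the products of the projections, computed by (\ref{blocks}).
{\small
$$\begin{array}{r|c|c|c|c}
&d&\bar X\cdot\bar Y&\bar X\cdot\bar U&\bar Y\cdot\bar U\\ \hline
5&2ab+1&1&-2/h_3&-b/h_2\\
6&2ab-a+1&1-1/h_3&-2/h_3&2/h_3-1\\
7&ab+a+b&1&a/h_1-1&b/h_3-1\\
8&ab+b&1-a/h_1&a/h_1-1&-1/h_1\\
9&ab+a+b&1/2&a/h_1-1/2&b/h_3-1/2\\
10&ab+a+b-1&1&0&b/h_3-1/2
\end{array}$$
$$\begin{array}{r|c|c|c|c|c|c}
&\bar X\cdot\bar Y&\bar X\cdot\bar Z&\bar X\cdot\bar U&\bar Y\cdot\bar Z&\bar Y\cdot\bar U&\bar Z\cdot\bar U\\ \hline
11&1&1&-1&0&-b/h_2&c/h_4-1\\
12&0&1&-1&-1&0&c/h_4-1\\
13&1&0&-1&-1/a&-b/h_2&0
\end{array}$$}

\begin{Lem}\label{sep}
No lattice of rows 1--13 is isometric to the lattice of an ordinary component $C'$.
\end{Lem}
\begin{pf}
A lattice of the list has exactly $\nu$ essential classes. They would have to be the classes of the black curves of $C'$.

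Suppose $t'=2$, and let $u,v$ be the black curves of the cycle $\G'$. The vector $\G'-u$ is congruent to $v$ modulo $R$ and has the same norm, and $u\cdot(\G'-u)=-2$. So there are essential vectors of norm at least $4$, in distinct classes, with product $-2$. Now every generator $(y_j)$ of the list satisfies $|y_j|\le h_j$. An essential vector which represents it therefore has, in the block $j$, exactly $|y_j|$ non-zero coordinates, all equal to the sign of $y_j$. Two of the generators $X,Y,Z$ have at most two blocks in common. In each common block one of them has coefficient $\pm1$, and if there are two such blocks the products $y_jy'_j$ have opposite signs. So the product of the vectors is $0$ or $\pm1$, a contradiction.

Suppose $t'\ge3$, so that $\nu\ge3$. By (\ref{gen}) a black curve touches at most two components of $R$. This excludes row 9, where $U$ touches three. By (\ref{link}), the signs of the classes can be chosen so that all products of distinct projections are non-positive, and the relation ``linked'' contains a circuit. The number $(\bar X\cdot\bar Y)(\bar X\cdot\bar U)(\bar Y\cdot\bar U)$ does not depend on the signs. It must then be negative if $\nu=3$, and non-positive if $\nu=4$. But it is non-negative in rows 5--8 and 10, and positive in rows 11 and 13. In row 12 the only possible circuit is $X,Z,U$, and the corresponding product is non-negative.
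\end{pf}

\begin{Prop}\label{special}
Two sequences of rows 1--13 have isometric lattices only if they are equal or related by exchanges. The two sides of each of {\rm(E2)--(E6)} have isometric lattices.
\end{Prop}
\begin{pf}
An isometry preserves $n$, $d$, $\nu$, the collection of the norms of the essential classes, and $R$. The number of blocks is $\nu$, so it also preserves the collection of the sizes. Primes will refer to the second sequence.

\medskip\noindent{\bf Case $\nu=1$}. The lattice of row 1 is $\{x\in\Z^n: 3\mid\sum x_i\}$. By (\ref{gen}) this is also $L(s_3r_{n-3})$. This gives (E2), and (E4) for $a=b=1$.

\medskip\noindent{\bf Case $\nu=2$}. The norms determine $a$. In row 4 we have $d=2a$, and $n$ determines $m$. In rows 2 and 3 we have $d=2a+1$, and the lattice depends only on $(a,h_1,h_2)$. A sequence of row 2 and one of row 3 have the same triple exactly when they are the two sides of (E4) with $b=1$.

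If $a\ge3$, then $U$ is the only class of norm $3$. The pair $\{h_1,h_2\}$ and $\bar U^2=1/h_1+4/h_2$ then determine $(h_1,h_2)$. If $a=2$, the map $(y_1,y_2)\mapsto(y_2,-y_1)$ permutes the generators up to sign, so the unordered pair $\{h_1,h_2\}$ is a complete invariant. The relation (E3) joins row 2 with sizes $(h_1,h_2)$ to row 3 with sizes $(h_2,h_1)$. If one size is $2$, no other sequence has this pair. If both are at least $3$, there are at most four sequences, and (E3), (E4) join them all.

\medskip\noindent{\bf Case $\nu=3$}. The norms determine the unordered pair $\{a,b\}$. In rows 5 to 10 the invariant $d-(ab+a+b)$ takes the values
$$(a-1)(b-1),\qquad(a-1)(b-2)-1,\qquad0,\qquad-a,\qquad0,\qquad-1 .$$
The first is greater than all the others, and the fourth is smaller than all the others, even if $a$ and $b$ are interchanged. So different rows can meet only at the values $0$ and $-1$.

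The value $0$ occurs in rows 7 and 9, and in row 6 with $(a,b)=(2,3)$. Among these, only row 7 has a block of size $1$, and only row 9 has a class touching three blocks.

The value $-1$ occurs in row 10, and in row 6 with $b=2$. In row 10, $X$ is the only free class. In row 6 with $b=2$, there is a free class only if $m=1$, and it is $U$. An isometry from row 6 to row 10 thus requires $m=1$, $a'=2$, $b'=a$, and then $m'=1$ by the rank. This is the relation $s_as_1s_1r_1\sim s_1s_1s_1s_{a-1}r_1$ of (E6). It is realized by $(y_1,y_2,y_3)\mapsto(-y_2,y_3,-y_1)$.

It remains to compare two sequences of the same row.
\begin{itemize}
\item In rows 6 and 8, $d$ determines the ordered pair $(a,b)$. In row 10 the free class does. Then $n$ determines $m$.
\item In rows 7 and 9, the unordered pair $\{(a,h_1),(b,h_3)\}$ is an invariant. If $a=b$ this follows from the sizes. If $a\ne b$, the class of largest norm is unique, and we use $\bar X^2=a^2/h_1+1/h_2$ or $\bar Y^2=b^2/h_3+1/h_2$, and then $n$. Conversely $(y_1,y_2,y_3)\mapsto(-y_3,y_2,-y_1)$ interchanges $(a,h_1)$ and $(b,h_3)$. In row 9 this is a circular permutation of $\s$. In row 7 it is (E4) with $a,b\ge2$.
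\item In row 5, the class $X$ touches only the block 3, and $U$ does not touch the block 1. So $X\mapsto3$, $Y\mapsto1$, $U\mapsto2$ is the only bijection which sends each class to a block that it touches. Let $h(v)$ be the size of the block assigned to $v$, and $v^+$ the successor of $v$ in the cyclic order $X,Y,U$. Then
$$\bar v^2=\frac1{h(v)}+\frac{(v^2-1)^2}{h(v^+)},$$
so an isometry preserves both $h(v)$ and $h(v^+)$. If it reverses the cyclic order, all three sizes are equal. Then $a'=a$, $b'=b$ and $\s'=\s$. If it sends $(X,Y,U)$ to $(X',Y',U')$, again $\s'=\s$. Otherwise, interchanging $\s$ and $\s'$ if necessary, it sends $(Y,U,X)$ to $(X',Y',U')$. Then $a=b'=2$, $a'=b$ and $(h'_1,h'_2,h'_3)=(h_2,h_3,h_1)$, whence $m=l'=1$ and $m'=l$. This is (E5) with $b\ge2$. It is realized by $(y_1,y_2,y_3)\mapsto(-y_2,-y_3,y_1)$.
\end{itemize}

\noindent{\bf Case $\nu=4$}. The class $X$ is always free, and $Y,U$ never are. The class $Z$ is free exactly in rows 11 and 12 with $h_4=c$.

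Row 11 is the only one with a free class linked to the three others, and this class is $X$. In this row we can also recognize $Z$. If $l=1$, it is the second free class. If $l\ge2$, then $U$ is the only class besides $X$ which is linked to all the others, and $Y$ is the only class touching a block not touched by $U$. Now the norms give $a,c,b$, the number $\bar Z^2=1+c^2/h_4$ gives $l$, and $n$ gives $m$.

In rows 12 and 13, exactly one class is not linked to $X$. It is linked to exactly one other class, with product $\pm1$ in row 12 and $\pm1/a$ in row 13. So an isometry which sends $X$ to $X'$ preserves the row and the names of all the classes. It preserves $a,b,c$, hence also $m$.

If $X$ is not sent to $X'$, both lattices have two free classes, so both are in row 12 with $m=m'=1$. The linked pairs form the path $U,X,Z,Y$, and the isometry reverses it. Hence $b=b'=2$ and $(a',c')=(c,a)$. This is (E6) with both parameters at least $2$. It is realized by $(y_1,y_2,y_3,y_4)\mapsto(-y_4,-y_2,y_3,-y_1)$.

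\medskip
We have met all the relations (E2)--(E6), except (E5) with $b=1$, which is a case of (E3), and (E6) with $a=b=1$, which is trivial.
\end{pf}

\begin{Prop}\label{one}
Suppose that $t(\s)=1$ and $\s'\ne\s$. Then $L(\s)$ and $L(\s')$ are isometric if and only if $\s,\s'$ are the two sides of {\rm(E1)} or of {\rm(E2)}.
\end{Prop}
\begin{pf}
The sequences with $t=1$ and their block lattices are:
$$\begin{array}{l|l|l|l}
\s&\hbox{sizes}&\hbox{generators}&d\\ \hline
s_kr_m\quad(m\ge0)&(k+m)&(k)&k\\
s_ks_{b-1}r_m\quad(b\ge2,\ m\ge1)&(k,\,b+m-1)&(k,0),\ (1,-b)&kb\\
s_ks_{k'}\quad(k\le k')&(k,\,k')&(k,0),\ (0,k')&kk'
\end{array}$$
By Lemma \ref{bound}, the lattices which contain a vector of norm $1$ are exactly those of this list with $k=1$. Each of them is $\Z\oplus\{x\in\Z^{n-1}:d\mid\sum x_i\}$, so they are classified by $(n,d)$. Two distinct sequences with $k=1$ have the same $(n,d)$ exactly when they are the two sides of (E1).

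Let $k\ge2$. Proposition \ref{ess} gives the following cases.
\begin{itemize}
\item $\nu=0$: the sequences $s_2r_m$, with $d=2$, and $s_2s_2$, with $d=4$.
\item $\nu=1$ and $R$ is irreducible: $s_kr_m$ with $k\ge3$.
\item $\nu=1$ and $R$ has three components: $s_2s_{b-1}r_m$, whose essential class is not free, and $s_2s_{k'}$ with $k'\ge3$, whose essential class is free.
\item $\nu=2$, where $k\ge3$: $s_ks_{b-1}r_m$, with one free class, of norm $k$, and $s_ks_{k'}$, with two free classes, of norms $k$ and $k'$.
\end{itemize}
Together with $n$ and $d$, these invariants distinguish all these sequences.

Now let $t(\s')\ge2$. Then $\nu'$ is $N'$ minus the number of cycles with $\g=2$. So $\nu'\le1$ only in row 1, where $R$ is irreducible and $d=3$; this gives (E2). We have $\nu'=2$ only in rows 2--4, for $s_kr_ms_{k'}r_l$ with $k,k'\ge2$ and $l,m\ge1$, and for $s_1s_1s_1s_1$. None of these lattices has a free class. In the first two cases this follows from (\ref{blocks})--(\ref{cyc}). In the last, each cycle is a root and has product $1$ with its black curves.
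\end{pf}

\subsection{End of the proof}
{\bf Proof of Theorem \ref{main}}: Isomorphic graphs give isometric lattices, and so do the exchanges, by Propositions \ref{special} and \ref{one}. Conversely, suppose that $L(\s)$ and $L(\s')$ are isometric. By Proposition \ref{one} we may suppose $t,t'\ge2$. By Lemma \ref{indec} and Eichler's theorem, there is then a bijection between the components of the two graphs under which corresponding components have isometric lattices.

If the graphs are connected, they are both ordinary or both special, by Lemma \ref{sep}. We conclude by Proposition \ref{rigid} or Proposition \ref{special}.

Otherwise all the components are cycles. We have to show that two cycles with $t,t'\ge2$ and isometric lattices are isomorphic. If both are ordinary, this is Proposition \ref{rigid}. A special cycle has $\nu\le2$ and contains a vector of norm $3$. An ordinary cycle with $\nu\le2$ contains no such vector, since by Proposition \ref{ess} i) its vectors of norm at most $3$ lie in the even lattice $R$. So we may suppose that both cycles are special.

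A special cycle consists of two black curves, of weights $k+2$ and $3$, and two possibly empty white strings. Its graph is determined by $k$ and the unordered pair of the lengths of the strings. If $k\ge2$, then $\nu=2$, the essential classes have norms $k+1$ and $3$, and $R$ is the orthogonal sum of the lattices of the two strings. If $k=1$, then $\nu=1$, and $R$ is the orthogonal sum of these two lattices and of $\Z\G\simeq A_1$. In both cases the lattice determines the graph.\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{canon}}: The two sides of (E1) give the same sublattice of $\Z^n$, and $\kappa(x)=-\sum x_i$ for both. So the condition is sufficient. Conversely, identify $L(\s)$ and $L(\s')$ by an isometry which preserves $\kappa$.

If $t=1$ or $t'=1$, we apply Proposition \ref{one}. The relation (E2) is excluded: $\kappa$ vanishes on all the roots of $L(s_3r_{m+l-1})$, whereas the cycle of $s_1r_ms_1r_l$ is a root with $\kappa=2$.

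Let $t,t'\ge2$. If $x$ is indecomposable and $\chi(x)=1$, then $x$ or $-x$ is effective. Indeed, if $x_-\ne0$, then (\ref{chi}) gives $x_+\cdot x_-=0$, so $x_+=0$. In particular the roots on which $\kappa$ vanishes are exactly the roots in the span of the white curves. Their Weyl group preserves $\kappa$, so we may suppose that $\s$ and $\s'$ have the same white curves. A black curve of either sequence is indecomposable by Lemma \ref{indec}, and has $\chi=1$ and $\kappa>0$. It is therefore effective with respect to the other sequence. The two bases of curves generate the same monoid, so they coincide.

The last assertion holds because the graph of $s_1s_a$ is not connected.\hfill$\Box$

\end{document}
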